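# Horizon-Induced Chaos in a Dark Matter Halo: A Proof for Every Harmonic Trap and the Failure of the Surface-Gravity Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massive particle held by a harmonic trap near a static black hole, in the Painlevé–Gullstrand model that Das, Dalui, Lee and Cai integrated numerically for a Dehnen-$(1,4,5/2)$ dark matter halo. We locate the homoclinic orbit that separates trapped from plunging motion and prove that it generates chaos. For every nonextremal horizon in this model and every trap centered outside it, a sufficiently light particle has a Smale horseshoe at all energies in an interval above the plunge threshold. The length of this interval does not shrink with the mass. For the Dehnen halo we also prove chaos at every mass that the trap can hold, apart from a discrete set. We then compute the Floquet exponent of the periodic orbit that organizes the chaos. When one explicit coefficient is positive, the horseshoe carries motion of positive entropy whose Lyapunov exponent exceeds the surface gravity. This happens for every Dehnen halo and all spring constants when the trap is centered at $5/2$ horizon radii or beyond. The surface-gravity bound is therefore not universal, even for a Schwarzschild black hole.

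## I. Introduction

Gravitational-wave detections and horizon-scale images have opened the strong-field region of black holes (BHs) to observation [1], and planned space detectors will follow small bodies through many orbits there. Geodesic motion around a spherical BH is integrable, so chaos requires an additional force. It usually begins at a homoclinic orbit, which leaves an unstable state and returns to it. Bombelli and Calzetta [2] established this mechanism for periodic perturbations of the Schwarzschild metric.

Hashimoto and Tanahashi [3] considered a particle held near the horizon by an external potential. They found an unstable equilibrium whose exponent approaches the surface gravity $\kappa$. They argued that the chaos produced by this equilibrium obeys

$$\lambda\le\kappa ,\tag{1}$$

in analogy with the quantum bound of Maldacena, Shenker and Stanford (MSS) [4]. Dalui, Majhi and Mishra [5] formulated the problem in Painlevé–Gullstrand coordinates. Das, Dalui, Lee and Cai [6] applied that model to a particle of small mass $m$ around a BH in a Dehnen dark matter (DM) halo. Their Poincaré sections break up as the energy or the halo parameters grow, and their measured exponents satisfy Eq. (1). Later work treats other halos and geometries [7, 8], and Ref. [8] notes that the near-horizon equilibrium is a saddle-center. In all these studies the evidence for chaos is numerical. We know of no proof for any choice of parameters.

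Violations of Eq. (1) are known for higher-spin forces [3] and for static and circular orbits of charged particles [9]. These concern local instabilities of integrable motion. Positive exponents have also been measured numerically in traps around extremal BHs, where $\kappa=0$ [10]. Neither kind of result decides whether the chaos generated by a nonextremal horizon respects the bound.

In this work we settle both questions near the plunge threshold for the model of Ref. [6]. We prove that chaos occurs for every trap, and we give an explicit condition under which this chaos violates Eq. (1).

The geometric framework is the classical theory of loops to a saddle-center, due to Conley [11], Lerman [12] and Grotta Ragazzo [13]. That theory yields chaos when a certain scattering coefficient is nonzero. Our contribution is to prove the splitting of the separatrices for all trap parameters, uniformly as $m\to0$. The uniformity is needed because the bound fails at energies beyond the reach of the linear scattering approximation.

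Section II describes the background, and Sec. III constructs the homoclinic orbit. Section IV presents the results on chaos, on Lyapunov exponents and on the bound. Section V discusses their scope. Complete proofs follow in the Supplemental Material.

## II. Black hole surrounded by a dark matter halo

In Painlevé–Gullstrand coordinates the metric is

$$ds^2=-f\,dt^2+2v\,dt\,dr+dr^2+r^2d\Omega^2,\qquad v=\sqrt{1-f(r)} .\tag{2}$$

We write $R$ for the horizon radius and assume that $f$ is real-analytic, with

$$f(R)=0,\qquad f'(R)=2\kappa>0,\qquad 0<f<1\ \text{ for } r>R .\tag{3}$$

The Dehnen-$(1,4,5/2)$ metric [14] used in Ref. [6] is

$$f=1-\frac{2M}{r}-\epsilon\sqrt{1+\frac{r_s}{r}},\qquad \epsilon=32\pi\rho_sr_s^2 ,\tag{4}$$

where $\rho_s$ and $r_s$ are the density and scale radius of the halo. An exterior region exists exactly when $\epsilon<1$, which we assume. The case $\epsilon=0$ is Schwarzschild. Here

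$$f'=\frac{2M}{r^2}+\frac{\epsilon r_s}{2r^{3/2}(r+r_s)^{1/2}} .$$

Each nonzero term is positive, decreasing and log-convex, and remains nondecreasing after multiplication by $r^2$. Sums inherit these properties. Hence Eq. (3) holds, and

$$f''<0,\qquad f'''\ge0,\qquad (\ln f')''\ge0,\qquad (r^2f')'\ge0 .\tag{5}$$

Whether Eq. (4) correctly represents a Dehnen halo has been disputed [15]. Theorems 2(a) and 3 below use only Eq. (3), so they do not depend on that question.

## III. Homoclinic orbit of the trapped particle

For equatorial motion set $y=R\phi$, $u=p_\phi/R$ and $p=p_r$. The Hamiltonian of Ref. [6] is then

$$H=-vp+\gamma+a(r)+\tfrac12K_\phi y^2,\qquad \gamma=\sqrt{p^2+g\,u^2+m^2},\tag{6}$$

with $g=R^2/r^2$ and $a=\tfrac12K_r(r-r_c)^2$. A *trap* is any choice of $K_r>0$, $K_\phi>0$ and $r_c>R$. We abbreviate

$$d=r_c-R,\qquad F=K_rd,\qquad p_0=F/\kappa,\qquad \omega^2=K_\phi/p_0 .\tag{7}$$

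The plane $y=u=0$ of radial motion is invariant. Minimizing $H$ over $p$, $y$ and $u$ at fixed $r>R$ gives the effective potential

$$U(r)=m\sqrt f+a(r).\tag{8}$$

**Theorem 1.** *For the metric (4) and any trap, define*

$$m_*=\max_{R\le r\le r_c}\frac{2K_r(r_c-r)\sqrt f}{f'} .$$

*If $m\ge m_*$, there is no bound radial motion. If $0<m<m_*$, the potential $U$ has exactly one local maximum $r_u$ and one local minimum. The maximum corresponds to a saddle-center equilibrium $O_m$ with a radial homoclinic orbit of energy $E_c=U(r_u)$. Its real exponent $\lambda_0$ satisfies $\lambda_0<\kappa$.*

A particle in the well with $E<E_c$ never reaches the horizon, whereas radial orbits with $E>E_c$ plunge. For small $m$, the equilibrium $O_m$ exists for every metric obeying Eq. (3), and

$$E_c=\tfrac12K_r(r_c-R)^2+\frac{m^2}{2p_0}+O(m^4).\tag{9}$$

Increasing $\rho_s$ or $r_s$ increases $R$ and so lowers the threshold. For the values $M=1$, $K_r=100$, $r_c=3.65$ of Ref. [6], Eq. (9) gives $E_c\approx136$ without a halo. It gives $114$ for $(\rho_s,r_s)=(0.01,0.25)$ and $96$ for $(0.05,0.15)$. The chaotic sections reported there occur at $E=156$, $122$ and $90$, in the same order.

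## IV. Horizon-induced chaotic dynamics

### A. Equations of motion

Hamilton's equations are

$$\dot r=-v+\frac p\gamma,\qquad \dot p=v'p-\frac{g'u^2}{2\gamma}-a',\qquad \dot y=\frac{g\,u}{\gamma},\qquad \dot u=-K_\phi y .\tag{10}$$

Along any orbit the last two equations combine exactly into

$$\ddot u+K_\phi\,w(t)\,u=0,\qquad w=g/\gamma .\tag{11}$$

For each small excess energy $\Delta=E-E_c>0$, the equilibrium $O_m$ is surrounded by a hyperbolic periodic orbit $\Gamma$ of energy $E$. It describes an angular oscillation just outside the horizon.

### B. Analysis of the Poincaré map

By a *horseshoe* we mean a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols.

**Theorem 2.**

*(a) For every metric obeying Eq. (3) and every trap, there are $m_0>0$ and $\delta>0$ with the following property. Whenever $0<m<m_0$ and $0<\Delta<\delta$, the orbit $\Gamma$ has a transverse homoclinic orbit.*

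*(b) For the metric (4) and every trap, there is a set $Z$ with no accumulation point in $[0,m_*)$ such that the same conclusion holds for every $m\in(0,m_*)\setminus Z$ and all $0<\Delta<\delta(m)$.*

*In both cases $\Gamma$ lies in a horseshoe outside the horizon. The energy level has positive topological entropy and admits no nonconstant analytic first integral.*

The mechanism is as follows. For a light particle, the homoclinic orbit passes twice through $p=0$, once at its outer turning point and once near the horizon. At each passage $w$ has a narrow peak whose integral diverges logarithmically as $m,\Delta\to0$. Each peak amplifies the angular oscillation. We show that the second peak can never undo the first, even when the motion between them is resonant.

### C. Analysis of the Lyapunov exponents

All exponents refer to the time $t$. On bounded orbits outside the horizon, $t$ differs from the static time by a bounded amount. Define

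$$\Lambda=\frac1R-\frac1{2d}-\Theta S,\tag{12}$$

where

$$\Theta=\frac{2K_\phi}{\kappa F+4K_\phi},\qquad S=\frac1R-\frac1{4d}-\frac\kappa4-\frac{f''(R)}{8\kappa}.$$

**Theorem 3.** *In the setting of Theorem 2(a), the Floquet exponent of $\Gamma$ is*

$$\lambda(\Gamma)=\kappa+\frac{\Lambda\,\Delta}{p_0}-\frac{m^2}{2d\,p_0^2}+O\big((m^2+\Delta)^2\big).\tag{13}$$

*Suppose that $\Lambda>0$. After decreasing $m_0$ and $\delta$ if necessary, for all $0<m<m_0$ and*

$$\frac{m^2}{\Lambda\,d\,p_0}\le\Delta<\delta ,\tag{14}$$

*the horseshoe carries an ergodic invariant measure of positive entropy whose Lyapunov exponent is strictly greater than $\kappa$.*

In Eq. (12), the term $1/R$ is the centrifugal enhancement familiar from circular orbits [9]. The second term comes from the curvature of the trap. The third is the response of the angular oscillation to a growing radial perturbation.

### D. Analysis of the chaos bound

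**Corollary.** *For the metric (4), with any halo and any spring constants, $\Lambda>0$ whenever $r_c\ge\frac52R$. The bound (1) then fails on chaotic orbits in the range (14).*

Indeed, $(r^2f')'\ge0$ gives $-f''(R)/(8\kappa)\le1/(2R)$, so $S<3/(2R)-1/(4d)$. For $d\ge3R/2$ this upper bound is positive. Since $0<\Theta<1/2$,

$$\Lambda>\frac1{4R}-\frac3{8d}\ge0 .$$

Closer traps can also violate the bound. Take the trap of Ref. [6], with $K_r=100$, $K_\phi=25$ and $r_c=3.65$, around a Schwarzschild BH with $M=1$. Then $\Theta=40/113$ and $S=283/528$, so

$$\Lambda=\frac{13}{66}-\frac{1415}{7458}=\frac{9}{1243}>0 .\tag{15}$$

The bound thus fails for this trap, and by continuity it also fails when a sufficiently light halo is added. Heavier halos can reverse the sign. For $(\rho_s,r_s)=(0.01,0.25)$, Eq. (12) gives $\Lambda\approx-0.045$, and $\Gamma$ then obeys the bound near the threshold.

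## V. Discussion and conclusion

We have proved that the model of Ref. [6] is chaotic in the small-mass limit for every halo and every trap. The chaos originates in the homoclinic orbit of a near-horizon equilibrium, whose energy is given by Eq. (9). Numerical work indicates that an anisotropic relativistic trap is already chaotic in flat space [16]. The horseshoes found here are horizon-induced in a precise sense: they are homoclinic to an orbit $\Gamma$ that shrinks onto the horizon as $m,\Delta\to0$.

Theorems 1 and 3 also show where the argument for Eq. (1) breaks down. The equilibrium does satisfy $\lambda_0<\kappa$. Above the threshold, however, chaotic orbits linger near $\Gamma$, which can be more unstable than the equilibrium.

Several limitations should be noted.

- We have not computed $m_0$ or $\delta$, so the theorems do not certify any particular pair $(m,E)$ plotted in Ref. [6]. Energies below $E_c$ are not treated.
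- The excess over $\kappa$ is small, and horseshoes have zero Liouville volume. There is therefore no conflict with the much smaller exponents measured on randomly chosen orbits.
- The quantum MSS theorem concerns a different quantity and is unaffected.
- The trap in Eq. (6) couples to Painlevé–Gullstrand time. Coupling it to static time, as in Ref. [3], defines a different Hamiltonian, which we have not analyzed.

---

# Supplemental Material

Throughout, $K=K_\phi$, $z=(y,u)$ and $\eta=\sqrt\Delta$. The positive constants $c$ and $C$ may depend on the metric and the trap, but not on small $m$ or $\eta$.

## Detailed analysis of the radial homoclinic orbit

This section proves Theorem 1. Write

$$U'=\frac{f'}{2\sqrt f}\,\big(m-\mu(r)\big),\qquad \mu=\frac{2K_r(r_c-r)\sqrt f}{f'} .$$

By Eq. (5), $\ln\mu$ is strictly concave on $(R,r_c)$. Also $\mu$ vanishes at both endpoints and is negative beyond $r_c$. If $m\ge m_*$, then $U$ is strictly increasing and there is no well. If $m<m_*$, then $U'$ has exactly two zeros, both simple, and the first is a maximum $r_u$.

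The radial Hamiltonian $h=-vp+\sqrt{p^2+m^2}+a$ is strictly convex in $p$ and tends to $+\infty$ as $|p|\to\infty$. Its minimum $U(r)$ is attained at $p=mv/\sqrt f$, where $h_{pp}=f^{3/2}/m$.

Since $U\to\infty$, there is a first radius $r_+>r_u$ with $U(r_+)=U(r_u)$, and $U'(r_+)>0$. Over $(r_u,r_+)$ the level set $h=E_c$ has two branches. They join at $r_+$ and both tend to $O_m$, so they form a homoclinic orbit.

At $O_m$ the angular eigenvalues are $\pm i\sqrt{Kg/\gamma}$. The radial eigenvalues $\pm\lambda_0$ satisfy, in agreement with Ref. [3],

$$\lambda_0^2=-h_{pp}U''=\frac{f'^2}{4}-\frac{ff''}{2}-\frac{K_rf^{3/2}}{m}\qquad (r=r_u).\tag{s1}$$

The sum of the first two terms equals $\kappa^2$ at $r=R$ and has derivative $-ff'''/2\le0$. Hence $\lambda_0<\kappa$. ∎

## Invariant manifolds near the horizon

Now assume only Eq. (3). We have $v(R)=1$, $v'(R)=-\kappa$ and $a'(R)=-F$. Therefore, for $m=0$, the point

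$$O_0:\quad (r,p,y,u)=(R,p_0,0,0)$$

is an equilibrium, with eigenvalues $\pm\kappa$ and $\pm i\omega$.

Because $p_0>0$, the Hamiltonian is analytic near $O_0$ in the phase variables and in $m^2$. The implicit function theorem gives a saddle-center $O_m$ depending analytically on $m^2$. For $m>0$ it lies outside the horizon, since $\dot r=0$ forces $v=p/\gamma<1$. Equation (9) follows from $\partial H/\partial(m^2)=1/(2p_0)$ at $O_0$.

Fix a small $\rho>0$ and consider the sections

$$\Sigma^u=\{r=R+\rho\},\qquad \Sigma^s=\{p=p_0-\rho\},$$

near the points where they meet the unstable and stable curves of $O_0$. The flow is transverse to both. Within each nearby energy level, $z$ is a coordinate on both sections.

**Lemma 1.** *For small $m$ and $\eta>0$, the local unstable and stable manifolds of $\Gamma$ meet $\Sigma^u$ and $\Sigma^s$ in analytic Jordan curves $C^u$ and $C^s$. Both surround $z=0$, and they enclose equal areas. Their equations are*

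$$Q^{u,s}_m(z)+O(|z|^3)=\eta^2 ,\tag{s2}$$

*where $Q^{u,s}_m$ are positive definite quadratic forms, continuous in $m\ge0$, and the remainders are uniform in $m$.*

*Proof.* We use the center manifold theorem with parameters [17]. Near $O_m$ there are center, center-unstable and center-stable manifolds. The last two are fibered over the first by strong unstable and strong stable curves. All these objects have any prescribed finite smoothness, jointly in $m^2$.

On the center manifold $H$ has a nondegenerate minimum at $O_m$, and its level curves are the hyperbolic orbits $\Gamma$. Points of one fiber are asymptotic to one another, so $H$ is constant on fibers. Projection along the fibers maps the transverse section of each three-dimensional manifold diffeomorphically to the center manifold. This gives Eq. (s2).

The curves are analytic because invariant manifolds of a hyperbolic orbit of an analytic flow are analytic. These manifolds are also Lagrangian. By Stokes' theorem, $\oint(p\,dr+u\,dy)$ around either curve therefore equals the action of $\Gamma$. On each section $\oint p\,dr=0$, so both enclosed areas equal this action. ∎

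## The limiting loop and the orbits that follow it

For $m=0$ and $z=0$, the radial equations reduce to

$$\dot r=-v+\operatorname{sgn}p,\qquad \dot p=v'p-a' .\tag{s3}$$

At energy $a(R)$, the solution leaving $\Sigma^u$ at time $t_0$ has three legs.

1. On $[t_0,t_1]$, $p=[a(R)-a(r)]/(1-v)$, and $r$ increases to $R+2d$.
2. On $[t_1,t_2]$, $p=-[a(R)-a(r)]/(1+v)$, and $r$ decreases to $R$.
3. On $[t_2,t_3]$, $r=R$ and $\dot p=F-\kappa p$. The solution reaches $\Sigma^s$ at $t_3$.

All these times are finite. The momentum $p$ vanishes only at $t_1$ and $t_2$, where $\dot p=-F$ and $\dot p=F$ respectively. Let $w_0=g/|p|$ on this loop. Let $\ell(t)$ be the distance from $t$ to the nearest zero of $p$, and let $t_*$ be the midpoint of the two zeros.

**Lemma 2.** *Fix $C_0>0$. Let $m>0$ and $\eta\ge0$, with $\sigma=m+\eta$ sufficiently small. Every orbit of energy $E_c+\eta^2$ that leaves $\Sigma^u$ with $|z|\le C_0\eta$ reaches $\Sigma^s$, and $|z|\le\eta^{3/4}$ on the way. Its momentum $p$ has exactly two zeros. After an affine change of time of slope $1+O(\sigma^{1/2})$ that places them at $t_1$ and $t_2$, the coefficient in Eq. (11) satisfies*

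$$\frac{c}{\ell+\sigma^{1/2}}\le w\le\frac C\ell,\qquad |w-w_0|\le\frac{C\sigma^{1/2}}{\ell^2}.\tag{s4}$$

*Proof.* Temporarily truncate $u$ to $[-\sigma^{1/2},\sigma^{1/2}]$ on the right-hand sides of the first three equations (10), including inside $\gamma$.

*Radial motion.* The radial equations now differ from Eq. (s3) by at most $C\min(1,\sigma/p^2)$ in $\dot r$ and $C\sigma^{1/2}$ in $\dot p$. Near the two turning points $|\dot p|\ge F/2$, so these errors have time integral $O(\sigma^{1/2})$.

Equation (s3) is smooth while $p$ keeps its sign, and the loop crosses $p=0$ and $\Sigma^s$ transversally. Apply Grönwall's inequality on each leg in turn. It shows that $p$ has two zeros and that $\Sigma^s$ is reached. It also shows that these three times, and $(r,p)$ itself, stay within $O(\sigma^{1/2})$ of their limiting values.

In particular $c\ell\le|p|\le C\ell$. Together with $0\le\gamma-|p|\le C\sigma^{1/2}$, this gives Eq. (s4). The change of time only multiplies $w$ by $1+O(\sigma^{1/2})$.

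*Angular motion.* We have

$$|\dot y|\le C\min(1,|u|/\ell),\qquad \dot u=-Ky .$$

Suppose that $|z(s)|\le N\ll1$ at $s=t_0$ or $s=t_*$, and let $t_i$ be the next zero of $p$. For $s\le t\le t_i$,

$$u(t)=u(s)-Ky(s)(t-s)-K\int_s^t(t-\tau)\,\dot y(\tau)\,d\tau .$$

Here $t-\tau\le\ell(\tau)$, so the integrand is bounded by $C|u(\tau)|$. Grönwall's inequality gives $|u|\le CN$. Integrating $|\dot y|$ then gives $|y|\le CN|\ln N|$ up to $t_i$.

After $t_i$, let $Y(t)=\max_{[t_i,t]}|y|$. Then $|u|\le CN+KY\ell$, and hence

$$|\dot y|\le C\min(1,N/\ell)+CY .$$

A second application of Grönwall's inequality gives $|z|\le CN|\ln N|$ up to $t_*$ or $t_3$, respectively.

After both passages, $|z|\le C\eta\ln^2\eta\le\eta^{3/4}$. (If $\eta=0$, then $z\equiv0$.) Since $\eta^{3/4}<\sigma^{1/2}$, the truncation is never active. ∎

## Amplification at the two turning points

Define

$$L_1=\int_{t_0}^{t_*}w\,dt,\qquad L_2=\int_{t_*}^{t_3}w\,dt .$$

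By Eq. (s4), both tend to infinity as $\sigma\to0$. The initial and final times of an actual orbit differ from $t_0$ and $t_3$ by $o(1)$. Since $w$ is bounded there, this difference does not affect what follows.

**Lemma 3.** *Let $w_n$ be continuous and satisfy Eq. (s4) with $\sigma_n\to0$. Let $u_n$ solve $\ddot u_n+Kw_nu_n=0$, and suppose that $(u_n,\dot u_n)(t_0)$ converges.*

*(a) Unless the limiting data lie on one fixed line through the origin, $u_n(t_1)$ has a nonzero limit.*

*(b) If that limit is nonzero and $L_1=O(|\ln\sigma_n|)$, then $(u_n,\dot u_n)(t_3)$ is unbounded.*

*Proof.* We drop the index $n$.

*Basic estimate.* Let $s$ be $t_0$, $t_*$ or $t_3$. Let $t_i$ be an adjacent turning time, and put $N=|u(s)|+|\dot u(s)|$. Between $s$ and $t_i$,

$$u(t)=u(s)+\dot u(s)(t-s)-K\int_s^t(t-\tau)\,w\,u\,d\tau ,$$

and $|t-\tau|\,w(\tau)\le C$. Grönwall's inequality, followed by two integrations, gives

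$$|u|\le CN,\qquad |\dot u|\le CN(1+|\ln\ell|),\qquad |u-u(t_i)|\le CN\ell\,(1+|\ln\ell|).\tag{s5}$$

The same estimates hold for solutions $\psi$ of the limit equation $\ddot\psi+Kw_0\psi=0$. Such solutions therefore extend continuously to $t_i$.

If $\psi(t_i)=0$, then $w_0\psi$ is integrable near $t_i$. The one-sided derivative $\dot\psi(t_i)$ then exists, and $|\psi|\le C\ell$.

This derivative is nonzero unless $\psi\equiv0$. To see this, suppose it vanishes, and let $T=\sup_{\ell\le\tau}|\psi|/\ell$. The equation gives $T\le C\tau T$, so $T=0$ for small $\tau$.

*Part (a).* By Eq. (s5) the solutions are equicontinuous on $[t_0,t_1]$. They therefore converge uniformly to the solution of the limit equation with the limiting data. Solutions that vanish at $t_1$ are determined by $\dot\psi(t_1)$, so they form a space of dimension at most one.

*Part (b).* Suppose that the data at $t_3$ are bounded. By Eq. (s5), both $u(t_1)$ and $u(t_2)$ are then bounded. Define

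$$B_i=\dot u(t_*)-K\int_{t_*}^{t_i}w\,\big(u-u(t_i)\big)\,dt,\qquad N_*=|u(t_*)|+|\dot u(t_*)| .$$

Equation (s5) gives $|B_i|\le CN_*$. Compute $\dot u(t_i)$ by integrating the equation once from $t_*$ and once from the outer endpoint. Equating the two results, and using Eq. (s5) on the outer legs, we find

$$B_1=-KL_1u(t_1)+O(1),\qquad B_2=KL_2u(t_2)+O(1).\tag{s6}$$

Since $u(t_1)$ stays away from zero, $N_*\to\infty$.

Along a subsequence, $u/N_*$ converges uniformly on $[t_1,t_2]$ to a nonzero solution $\psi$ of the limit equation. Because the values $u(t_i)$ are bounded,

$$\psi(t_1)=\psi(t_2)=0 .$$

If no such solution exists, the proof is complete. What remains is the resonant case.

Dominated convergence, justified by Eq. (s5), gives $B_i/N_*\to\dot\psi(t_i)\ne0$. Comparison with Eq. (s6) shows that, for large $n$,

$$N_*\le CL_1,\qquad u(t_1)\dot\psi(t_1)\le-c,\qquad u(t_2)\dot\psi(t_2)>0 .\tag{s7}$$

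On the other hand, integrating the derivative of $\dot u\psi-u\dot\psi$ gives

$$u(t_1)\dot\psi(t_1)-u(t_2)\dot\psi(t_2)=-K\int_{t_1}^{t_2}(w-w_0)\,u\,\psi\,dt .\tag{s8}$$

By Eq. (s7), the left side is at most $-c$. On the right we use $|u|\le CN_*$, $|\psi|\le C\ell$ and Eq. (s4). Its absolute value is at most

$$CN_*\int_{t_1}^{t_2}\min\!\Big(1,\frac{\sigma^{1/2}}{\ell}\Big)dt\le C\sigma^{1/2}\ln^2\sigma\longrightarrow0 .$$

This is a contradiction. ∎

## Splitting of the separatrices and the horseshoe

This section proves Theorem 2. By Lemma 2, the flow defines a map $\Phi:\Sigma^u\to\Sigma^s$ on a disk containing $C^u$. For $m>0$ it is an analytic area-preserving embedding, and $\Phi(0)=0$.

### Splitting for small masses

We claim that $\Phi(C^u)\neq C^s$ for all sufficiently small $m>0$ and $\eta>0$. Otherwise equality holds along a sequence $(m_n,\eta_n)\to(0,0)$.

Choose $z_n\in C^u$ such that $z_n/\eta_n$ converges to a point of the ellipse $Q_0^u=1$ that is not on the exceptional line of Lemma 3(a). Along the orbit of $z_n$, the function $u/\eta_n$ solves Eq. (11) exactly. Hence $|u(t_1)|\ge c\eta_n$.

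Lemma 2 gives $|\dot u|\le C\eta_n^{3/4}$. Therefore $|u|\ge c\eta_n$ whenever $|t-t_1|\le\eta_n$. Combining this with $\gamma\ge c\ell$ and $\gamma\ge m_n$, we obtain

$$\gamma\ge c(\ell+\sigma_n)\quad\text{on }[t_0,t_*].$$

Thus $L_1=O(|\ln\sigma_n|)$, and Lemma 3(b) shows that $\Phi(z_n)/\eta_n$ is unbounded. But $|z|\le C\eta_n$ on $C^s$ by Eq. (s2). This contradiction proves the claim.

### Splitting for all but a discrete set of masses

This step uses the scattering formulation of Refs. [12, 13]. For the metric (4), fix $m\in(0,m_*)$ and consider Eq. (11) along the radial homoclinic orbit. Here $w$ converges exponentially to a constant $w_\infty$ as $t\to\pm\infty$. Put $\omega_m^2=Kw_\infty$.

The solution asymptotic to $e^{i\omega_mt}$ as $t\to-\infty$ behaves as

$$\mathcal A\,e^{i\omega_mt}+\mathcal B\,e^{-i\omega_mt}\qquad(t\to+\infty),$$

with $|\mathcal A|^2-|\mathcal B|^2=1$.

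Lemma 1 also holds at this fixed mass, with sections $r=\text{const}$ across the two branches of the loop near $O_m$. The map $\Phi$ is analytic near $z=0$. Linearizing the fiber projections shows that $Q^u_m$ and $Q^s_m$ are the limits of $\frac12(w_\infty u^2+Ky^2)$ as $t\to-\infty$ and $t\to+\infty$, respectively. Therefore

$$Q^s_m\circ D\Phi(0)=Q^u_m\quad\Longleftrightarrow\quad\mathcal B(m)=0 .\tag{s9}$$

If $\mathcal B(m)\neq0$, Eq. (s2) gives $\Phi(C^u)\ne C^s$ for all small $\eta$.

Next, $\mathcal B$ is analytic on $(0,m_*)$. To see this, set $t=0$ at $r=r_+$. The invariant curves of an analytic saddle, and the motion on them, depend analytically on parameters. For complex $m$ near a real value, we have $|w-w_\infty|\le Ce^{-c|t|}$ with $2|\operatorname{Im}\omega_m|<c$. The Volterra series for the solutions normalized at $\pm\infty$ then converge uniformly, and $\mathcal B$ is a ratio of their Wronskians.

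Finally, $\mathcal B(m)\ne0$ for all small $m>0$. Suppose it vanished along a sequence $m_n\to0$. Equation (s9) would then make the transfer matrices from $t_0$ to $t_3$ uniformly bounded, because the forms $Q_m^{u,s}$ are uniformly positive definite. However, Lemma 2 applies with $\eta=0$, and $\gamma\ge c(\ell+m)$ gives $L_1=O(|\ln m|)$. Lemma 3 then shows that these matrices are unbounded.

The zero set $Z$ of $\mathcal B$ therefore has no accumulation point in $[0,m_*)$.

### From splitting to a transverse homoclinic orbit

In both cases, $\Phi(C^u)$ and $C^s$ are distinct analytic Jordan curves. They surround the origin and enclose equal areas, so neither enclosed region contains the other. The curves therefore cross at some point.

An analytic crossing implies a transverse homoclinic orbit. This fact goes back to Conley and to Churchill and Rod [18]; see also Ref. [19]. We include a short proof.

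By Moser's theorem [20], the Poincaré map of $\Gamma$, or its square, has the analytic normal form

$$(X,Y)\mapsto\big(X\varrho(j),\,Y/\varrho(j)\big),\qquad j=XY,\qquad \varrho(0)>1 .$$

Choose signs so that the homoclinic orbit contains points $(X_0,0)$ and $(0,Y_0)$ with $X_0,Y_0>0$. Because the manifolds cross, an arc of the unstable manifold enters the first quadrant at $(0,Y_0)$. Likewise an arc of the stable manifold enters it at $(X_0,0)$.

For small $j>0$ these arcs are graphs $Y=A(j)$ and $X=B(j)$, where $A$ and $B$ are analytic in $j^{1/k}$ for some integer $k\ge1$. The $n$th image of the first arc meets the second at the zeros of

$$G_n(j)=\ln\frac{A(j)B(j)}{j}-n\ln\varrho(j).$$

We have $G_n(0^+)=+\infty$, while $G_n<0$ at any fixed small $j$ once $n$ is large. Hence there are zeros $j_n\to0$, and they satisfy $n=O(|\ln j_n|)$. At these zeros,

$$G_n'(j_n)=-\frac1{j_n}+O\big(j_n^{1/k-1}\big)+O(n)\ne0 .$$

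The intersection is therefore transverse.

The Smale–Birkhoff theorem now gives a horseshoe containing $\Gamma$, in an arbitrarily small neighborhood of $\Gamma$ and its transverse homoclinic orbit. The horseshoe implies positive topological entropy and excludes a nonconstant analytic integral [21].

At points of this neighborhood with $r\le R$ we have $v\ge1$, and hence $\dot r<0$. A compact invariant set cannot contain such a point, so the horseshoe lies outside the horizon. ∎

## Derivation of the Lyapunov exponent

This section proves Theorem 3.

### Normal form

Let $I$ be the action of the angular oscillation at $O_m$, and let $J$ be the product of the two hyperbolic coordinates. One pair of eigenvalues is real and the other imaginary, so the only resonant monomials are functions of $I$ and $J$. Birkhoff normalization is therefore possible to any finite order, analytically in $m^2$.

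The orbit $\Gamma$ has $J=0$, and its exponent is $\partial H/\partial J$. If $b(m)$ is the coefficient of $IJ$ in the normal form, then

$$\lambda(\Gamma)=\lambda_0(m)+\frac{b(0)}{\omega}\,\Delta+O(m^2\Delta+\Delta^2).\tag{s10}$$

The condition $U'(r_u)=0$ gives $\sqrt{f(r_u)}=(m/p_0)\big(1+O(m^2)\big)$. The first two terms of Eq. (s1) sum to $\kappa^2+O(f^2)$. Hence

$$\lambda_0=\kappa-\frac{m^2}{2d\,p_0^2}+O(m^4).\tag{s11}$$

To compute $b(0)$, set $m=0$, $x=r-R$ and $\xi=p-p_0$. Then

$$1-v=\kappa x+\alpha x^2+O(x^3),\qquad \alpha=\tfrac14f''(R)+\tfrac12\kappa^2 ,$$

and

$$H=(1-v)p+a+\frac{g\,u^2}{2p}+\tfrac12Ky^2+O(u^4).$$

Introduce canonical pairs $(x,\zeta)$ and $(\theta,I)$ by

$$\zeta=\xi+p_0\Big(\frac\alpha\kappa+\frac1{2d}\Big)x,\qquad u=\sqrt{2p_0\omega I}\cos\theta,\qquad y=\sqrt{\frac{2I}{p_0\omega}}\sin\theta .$$

With $J=x\zeta$, the quadratic part of $H$ is $H_2=\kappa J+\omega I$. Since

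$$S=\frac1R-\frac{\alpha}{2\kappa}-\frac1{4d},$$

we have

$$\frac{p_0\,g}{p}=1-2Sx-\frac\zeta{p_0}+\frac2{p_0}\Big(\frac1R-\frac\alpha\kappa-\frac1{2d}\Big)x\zeta+\cdots .$$

The omitted terms are multiples of $x^2$ or $\zeta^2$, or are of higher order. The cubic part of $H$ is therefore

$$H_3=\alpha x^2\zeta+\text{const}\cdot x^3-\omega I(1+\cos2\theta)\Big(Sx+\frac{\zeta}{2p_0}\Big).$$

The quartic part contributes directly to $b(0)$ the amount

$$\frac\omega{p_0}\Big(\frac1R-\frac\alpha\kappa-\frac1{2d}\Big).\tag{s12}$$

Decompose $H_3=\sum_\nu W_\nu$, where $\{W_\nu,H_2\}=\nu W_\nu$. The generator $\sum_\nu W_\nu/\nu$ removes $H_3$ and adds the resonant quartic term

$$-\sum_{\operatorname{Re}\nu>0}\frac{\{W_\nu,W_{-\nu}\}}{\nu}.$$

The $x^3$ term has no partner in this sum. The remaining pairs are

$$W_\kappa=\alpha x^2\zeta-\omega SIx,\qquad W_{-\kappa}=-\frac{\omega I\zeta}{2p_0},$$

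$$W_{\kappa\pm2i\omega}=-\frac{\omega S}{2}Ie^{\pm2i\theta}x,\qquad W_{-\kappa\mp2i\omega}=-\frac{\omega}{4p_0}Ie^{\mp2i\theta}\zeta .$$

The brackets we need are

$$\{x^2\zeta,I\zeta\}=2IJ,\qquad\{Ix,I\zeta\}=I^2,\qquad\{Ie^{\pm2i\theta}x,\,Ie^{\mp2i\theta}\zeta\}=I^2\pm4iIJ .$$

The first pair contributes $\omega\alpha/(\kappa p_0)$ to $b(0)$. The other two contribute

$$-\frac{\omega^2S}{8p_0}\Big(\frac{4i}{\kappa+2i\omega}-\frac{4i}{\kappa-2i\omega}\Big)=-\frac\omega{p_0}\,\frac{2\omega^2}{\kappa^2+4\omega^2}\,S=-\frac\omega{p_0}\,\Theta S .$$

Adding these to Eq. (s12) gives $b(0)=\omega\Lambda/p_0$. Equations (s10) and (s11) now yield Eq. (13).

### Chaotic orbits with exponent above the surface gravity

Suppose that $\Lambda>0$ and that Eq. (14) holds. Then $m^2=O(\Delta)$, and Eq. (13) gives

$$\lambda(\Gamma)-\kappa\ge\frac{\Lambda\Delta}{2p_0}-C\Delta^2>0$$

for sufficiently small $\delta$. Because $\delta$ in Theorem 2(a) is independent of $m$, a horseshoe exists throughout this range.

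Code the horseshoe so that the constant sequence of zeros represents $\Gamma$. Give the symbols $0$ and $1$ independent probabilities $1-q$ and $q$, with $0<q<1$. The corresponding invariant measure of the flow is ergodic. Its entropy is

$$\frac{-q\ln q-(1-q)\ln(1-q)}{\text{mean return time}}>0 .$$

Its Lyapunov exponent is the mean logarithmic expansion along the one-dimensional unstable bundle, divided by the mean return time. Both the expansion and the return time are continuous functions on the horseshoe.

As $q\to0$, the measure converges weakly to the one supported on $\Gamma$. Its exponent therefore tends to $\lambda(\Gamma)$, and so exceeds $\kappa$ for all sufficiently small $q>0$. ∎
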